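\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\begin{document}

\begin{center}
{\Large Malcev bialgebra structures on simple non-Lie Malcev algebras over an arbitrary field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a central simple non-Lie Malcev algebra over any field of characteristic not 2 or 3. We prove that the Malcev bialgebra structures on $M$ correspond bijectively to the decomposable bivectors in $\Lambda^2M$, and we classify them up to isomorphism. For simple algebras that are not central we determine all structures with a semisimple Drinfeld double, and all structures if the algebra is not split. We also prove a theorem of Belavin--Drinfeld type for direct sums of simple non-Lie Malcev algebras over an algebraically closed field.
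\end{abstract}

Lie bialgebras go back to Drinfeld \cite{Dr}. Zhelyabin \cite{Zh1,Zh2} extended the notion to any variety of algebras by requiring the Drinfeld double to lie in the variety. For a complex simple Lie algebra, the structures with a semisimple double were found by Belavin and Drinfeld \cite{BD}, and the remaining ones reduce to symplectic subalgebras \cite{St}. Over other fields the question leads to Galois cohomology \cite{KKPS,AP}. Delorme \cite{De} classified the Manin triples in complex reductive Lie algebras.

Malcev bialgebras were studied by Vershinin \cite{Ve}. Goncharov \cite{G1} described them on the simple non-Lie Malcev algebra $\MM$ over an algebraically closed field. By his main theorem, proved with the help of a computer, a structure with a semisimple double belongs to a five-parameter family, once a scalar factor is normalized. The other structures are given in \cite{G1} by symplectic forms on three subalgebras. The isomorphism problem is not treated there, and the five-parameter family reappears in \cite{G2}. The papers \cite{HMNS,RZ} develop the operator form of the Yang--Baxter equation on general Malcev algebras. Panasenko \cite{Pa} classified the Rota--Baxter operators on the split octonions for the alternative product.

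In this work the field is arbitrary, of characteristic not 2 or 3. We show that every structure on a central simple non-Lie Malcev algebra comes from an operator
$$
a\mapsto (uv)a+2(u,a)v-2(v,a)u,
$$
so that the structures form the cone over the Grassmannian of planes in a seven-dimensional space (Theorem 1). Theorem 2 lists the isomorphism classes. Over an algebraically closed field there are exactly five non-zero structures up to isomorphism and scalar factors, and the whole five-parameter family of \cite{G1} is one class. Theorems 3 and 4 remove the assumption that the algebra is central; here a second kind of structure with a semisimple double appears. Theorem 5 treats direct sums of copies of $\MM$. No computer calculations are used.

One case for simple algebras is not made explicit. If the algebra is split and not central, the structures with a non-semisimple double are only reduced to symplectic forms on solvable subalgebras.

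Several tools are adapted from Lie theory: the modified Yang--Baxter equation \cite{STS}, the description of a double by a quadratic algebra \cite{St,KKPS}, the analysis of Lagrangian subalgebras through their projections \cite{BD,De}, and degenerations of graphs of automorphisms \cite{EL}.

\sect{\S 1. Definitions and preliminaries}

Throughout, $F$ is a field of characteristic not 2 or 3, and algebras are finite-dimensional over $F$. \emph{Semisimple} means a direct sum of simple ideals. A \emph{Malcev algebra} is an anticommutative algebra with the identity $J(a,b,ad)=J(a,b,d)a$, where $J(a,b,d)=(ab)d+(bd)a+(da)b$.

A comultiplication $\Delta:M\to M\otimes M$ makes $M^*$ an algebra. The \emph{Drinfeld double} $D=M\oplus M^*$ has the unique multiplication for which $M$ and $M^*$ are subalgebras and the form $Q(a+f,b+g)=f(b)+g(a)$ is associative. The pair $(M,\Delta)$ is a \emph{Malcev bialgebra} if $D$ is a Malcev algebra. A subspace $P$ is \emph{coisotropic} if $P^\perp\subseteq P$, and \emph{Lagrangian} if $P^\perp=P$.

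In \S\S 1--6, $M$ is a simple non-Lie Malcev algebra. Its centroid $E$ is a finite field extension of $F$, and $M$ is \emph{central} if $E=F$. By Kuzmin's theorem \cite{Ku}, $M$ is the space of trace zero elements of an octonion algebra $\mathbb O=E\oplus M$ over $E$, with
$$
a\cdot b=(a,b)+ab\qquad(a,b\in M).
$$
Here $(\ ,\ )$ is a non-degenerate symmetric $E$-bilinear form, $\varphi(a,b,d)=(ab,d)$ is alternating, and
\begin{equation}\label{cross}
\begin{gathered}
a(ab)=(a,a)b-(a,b)a,\\
a(bd)+b(ad)=2(a,b)d-(a,d)b-(b,d)a .
\end{gathered}
\end{equation}
In particular $(ab,ab)=(a,b)^2-(a,a)(b,b)$. We put $\ad_ab=ab$ and $\Pi_ab=(a,b)a$. \emph{Conjugate} means conjugate under the group $\Aut M$ of $E$-linear automorphisms, and $\spn$ denotes the span over $E$. We use the following standard facts \cite[Chapters 1, 2]{SV}.

(O1) A non-zero anticommutative algebra with a non-degenerate symmetric associative form satisfying \eqref{cross} has dimension 1, 3 or 7. In the last two cases it is central simple, and its automorphisms are isometries of determinant 1.

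(O2) A \emph{basic triple} consists of pairwise orthogonal anisotropic vectors $a,b,d$ with $(ab,d)=0$. Two basic triples are conjugate if they have the same Gram matrix. So are two vectors, or two pairs of vectors, with the same non-degenerate Gram matrix.

(O3) If the form is isotropic, $M$ is called \emph{split}. Then $M\cong\MM(E)$ has a \emph{standard basis} $h,x,y,z,x',y',z'$, whose non-zero products are
\begin{gather*}
ha=2a,\quad ha'=-2a',\quad aa'=h\qquad(a=x,y,z),\\
xy=2z',\ yz=2x',\ zx=2y',\qquad x'y'=-2z,\ y'z'=-2x,\ z'x'=-2y .
\end{gather*}
The non-zero values of the form are $(h,h)=4$ and $(a,a')=2$. The stabilizer of $h$ is $SL_3(E)$, acting naturally on $\spn(x,y,z)$ and dually on $\spn(x',y',z')$.

Fix a non-zero $F$-linear map $t:E\to F$, with $t=\mathrm{id}$ if $E=F$, and put $\langle a,b\rangle=t((a,b))$. An $F$-linear operator is \emph{skew} if it is skew for this form. Every associative $F$-bilinear form on $M$ is $\langle\lambda a,b\rangle$ for some $\lambda\in E$. Note also that on an algebra equal to its square, every associative form $\psi$ satisfies $\psi(\lambda a,b)=\psi(a,\lambda b)$ for $\lambda$ in the centroid.

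\sect{\S 2. The Drinfeld double and coboundary structures}

Write a skew operator as $Ra=\sum_i\langle a,b_i\rangle a_i$ and put
$$
\Delta_R(d)=\sum_i (a_id\otimes b_i-a_i\otimes db_i).
$$
If $M^*$ is identified with $M$ by $\langle\ ,\ \rangle$, the dual multiplication is $a\circ b=(Ra)b+a(Rb)$. For $c\in E$ consider the modified Yang--Baxter equation
\begin{equation}\label{YB}
(Ra)(Rb)-R\big((Ra)b+a(Rb)\big)+c\,ab=0 .
\end{equation}
It is equivalent to $t\circ(\Theta_R+c\varphi)=0$, where
$$
\Theta_R(a,b,d)=\varphi(Ra,Rb,d)+\varphi(Ra,b,Rd)+\varphi(a,Rb,Rd).
$$
Let $U=E\oplus Ej$ with $j^2=c$. Equip the Malcev algebra $M\otimes_EU=M\oplus jM$ with the associative form
\begin{equation}\label{Q}
Q(a+jb,a'+jb')=\langle a,b'\rangle+\langle b,a'\rangle .
\end{equation}
The Lagrangian complements to $M$ are the spaces $L_R=\{Ra+ja: a\in M\}$ with $R$ skew. Such a space is a subalgebra exactly when \eqref{YB} holds, and then $M\otimes_EU$ is the double of $\Delta_R$. It is semisimple if $c\ne0$, and has the non-zero radical $jM$ if $c=0$.

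If $c=s^2\ne0$, the map $a+jb\mapsto(a+sb,a-sb)$ identifies $M\otimes_EU$ with $M\times M$. Then $M$ becomes the diagonal, and
\begin{equation}\label{split}
\begin{gathered}
2Q((a,b),(a',b'))=\langle s^{-1}a,a'\rangle-\langle s^{-1}b,b'\rangle,\\
L_R=\{((R+s)a,(R-s)a):a\in M\}.
\end{gathered}
\end{equation}

\begin{lemma}\label{double}
Every Malcev bialgebra structure on $M$ is $\Delta_R$ for a unique skew operator $R$, and $R$ satisfies \eqref{YB} for a unique $c\in E$.
\end{lemma}

\begin{proof}
We first show that $D\cong M\otimes_EU$ for some $c$.

Suppose that $D$ has a non-zero proper ideal $I$ (compare \cite{Zh2}, \cite[Lemma 2]{G1}). The $M$-modules $M$ and $D/M$ are irreducible. The subalgebra $M$ is not an ideal, since otherwise $Q(M^2,D)=Q(M,MD)=0$. Hence $D=M\oplus I$, and likewise $D=M\oplus I^\perp$. If $I=I^\perp$, then $I^2=0$ and $Q$ identifies the module $I$ with $M^*\cong M$; this is the case $c=0$. Otherwise $D=I\oplus I^\perp\cong M\times M$ with $M$ diagonal; this is the case $c=1$.

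Suppose that $D$ is simple, with centroid $U$. It is non-Lie, so $\dim_UD=7$, and it has its own form $(\ ,\ )_U$ satisfying \eqref{cross}. For $0\neq a\in M$ we compute $\ad_a^3$ in $M$ and in $D$, and find that $(a,a)$ and $(a,a)_U$ act in the same way on $aM\neq0$. The elements of $M$ on which they agree form an ideal, so they agree on $M$. The scalars $(a,a)$ generate $E$ additively, so $E$ embeds in $U$. By dimension $U=E\oplus Ej$ with $j^2\in E$. The submodule $jM$ differs from $M$, because $j\notin E$. Thus $D=M\oplus jM$.

In all cases $Q(jM,jM)=Q(j^2M,M)=0$, and $Q(a,jb)=\langle\lambda a,b\rangle$ for some $\lambda\in E^\times$. After replacing $j$ by $\lambda^{-1}j$ we have \eqref{Q}. Hence $M^*=L_R$ and $\Delta=\Delta_R$.

If $\Delta_R=0$, moving $R$ to another argument of $\varphi(Ra,b,d)$ changes the sign. Three such moves give $\varphi(Ra,b,d)=0$, so $R=0$. Therefore $\Delta$ determines $R$, and \eqref{YB} determines $c$.
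\end{proof}

\sect{\S 3. Subalgebras of a simple non-Lie Malcev algebra}

The first two lemmas are close to known descriptions of subalgebras \cite{El,KS}. We prove them in the form needed below.

\begin{lemma}\label{pairs}
Let $u,v\in M$ be independent over $E$, with $(v,v)=(u,v)=0$.

{\rm(a)} If $uv=0$, then $(u,v)$ is conjugate to the pair $(x,y')$.

{\rm(b)} If $0\ne uv\in Ev$, then some pair $(\lambda u,\lambda^{-1}v)$ is conjugate to $(h,x)$.

{\rm(c)} If $uv\notin Ev$, then $(u,v)$ is conjugate to $(x+\alpha x',y)$, where $4\alpha=(u,u)$.
\end{lemma}

\begin{proof}
(a) By \eqref{cross}, $u$ is isotropic. Choose an isotropic $n$ with $(u,n)=2$ and $(v,n)=0$. By (O2) we may take $u=x$ and $n=x'$. Then $v\in\spn(y',z')$, and $SL_3$ moves $v$ to $y'$ while fixing $x$.

(b) Rescale so that $uv=2v$. Then $(u,u)=4$, so we may take $u=h$ and apply $SL_3$.

(c) Let $\alpha\ne0$. The vectors $v,uv$ span a totally isotropic plane in $u^\perp$. Choose an isotropic $n\in u^\perp$ with $(v,n)=\frac12$ and $(uv,n)=0$. Then $u,v+n,v-n$ is a basic triple with squares $4\alpha,1,-1$. By (O2), all pairs with this $\alpha$ are conjugate.

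Let $\alpha=0$. A relation $uv=\lambda u+\mu v$, multiplied by $v$, would give $\lambda=0$. So $u,v,uv$ are independent, and they span a totally isotropic space. Choose an isotropic $n$ orthogonal to $u,v$ with $(uv,n)=4$. By \eqref{cross}, $u(vn)=v(nu)=n(uv)$; call this element $2k$. Again by \eqref{cross}, $(k,k)=4$, $ku=2u$ and $kv=2v$. Take $k=h$ and apply $SL_3$.
\end{proof}

A totally isotropic $E$-subalgebra of dimension 2 will be called a \emph{null plane}, and one of dimension 3 a \emph{Heisenberg subalgebra}. For an isotropic $p\neq0$ put $N(p)=\{a:pa=0\}$, and let
$$
N=N(y')=\spn(x,y',z),\qquad N'=N(y)=\spn(x',y,z').
$$
The space $N^\perp=Eh\oplus N$ is a subalgebra whose square is $N$. For an endomorphism $A$ of $\spn(x,z)$, let $\hat A$ be the endomorphism of the algebra $N$ that extends $A$ by $y'\mapsto(\det A)y'$. If $A$ is invertible, $\hat A$ extends to a unique element of $SL_3$ preserving $N'$. These elements form a subgroup $GL_2\subset\Aut M$.

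\begin{lemma}\label{iso}
{\rm(a)} Null planes have zero multiplication, and $\Aut M$ is transitive on their ordered bases. The Heisenberg subalgebras are the spaces $N(p)$.

{\rm(b)} If $N(p)\cap N(q)=0$, then $(p,q)\ne0$ and the pair $N(p),N(q)$ is conjugate to $N,N'$. The stabilizer of the latter pair is $GL_2$.

{\rm(c)} If $P$ is a coisotropic $E$-subalgebra, then $P^\perp$ is an ideal of $P$ and is zero, a null plane or a Heisenberg subalgebra. Accordingly $S=P/P^\perp$ has dimension $7$, $3$ or $1$.

{\rm(d)} Let $\dim S>1$. For a Heisenberg subalgebra $W$, the image of $W\cap P$ in $S$ is a totally isotropic subalgebra of dimension $(\dim S-1)/2$. The preimage in $P$ of any such subalgebra of $S$ is a Heisenberg subalgebra.
\end{lemma}

\begin{proof}
(a) The first claim follows from Lemma \ref{pairs}, as $\spn(x,y)$ is not a subalgebra. All non-zero isotropic vectors are conjugate by (O2), and $N$ is not abelian. So no three-dimensional totally isotropic subalgebra is abelian. By Lemma \ref{pairs}(c), such a subalgebra is conjugate to $\spn(x,y,z')=N(z')$.

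(b) If $(p,q)=0$, then $pq\in N(p)\cap N(q)$ by \eqref{cross}. So $pq=0$, and $p$ lies in the intersection, a contradiction. Now use (O2). An automorphism preserving $N$ and $N'$ preserves $Eh=(N+N')^\perp$ and $Ey'=N^2$. It fixes $h$, since $hy'=-2y'$, and so lies in $GL_2$.

(c) Associativity of the form shows that $P^\perp$ is an ideal of $P$. It is not conjugate to $Ex$, because $y\in x^\perp$ and $xy\notin Ex$.

(d) For $P=M$ this is clear. If $P^\perp$ is a plane, then $\dim(W\cap P)\ge 1+\dim(W\cap P^\perp)$, so the image is an isotropic line. The last claim holds by dimension.
\end{proof}

Let $P,P'$ be coisotropic subalgebras of the same dimension, 5 or 7, and let $f:P/P^\perp\to P'/P'^\perp$ be an isomorphism. We call the subalgebra
$$
\Gamma=\{(a,b)\in P\times P': f(a+P^\perp)=b+P'^\perp\}
$$
a \emph{link}. Graphs of automorphisms are links.

\begin{lemma}\label{cycle}
Let $\Gamma_1,\dots,\Gamma_k\subset\MM\times\MM$ be links over an algebraically closed field. There are $a_1,\dots,a_k$, not all zero, with $(a_i,a_{i+1})\in\Gamma_i$ for all $i$ modulo $k$.
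\end{lemma}

\begin{proof}
The conclusion is a closed condition on a $k$-tuple of seven-dimensional subspaces. It holds for graphs of automorphisms, because every element of $SO_7$ fixes a non-zero vector. So it suffices to show that a link with $\dim P=5$ lies in the closure of the set of these graphs.

Let $\ell=P^\perp$. By the multiplication table, $a\mapsto\ad_a|_\ell$ is a linear isomorphism $P/\ell\to sl(\ell)$, and it takes $(a,a)$ to minus the determinant. By Lemma \ref{iso}(a), the stabilizer of $\ell$ induces $GL(\ell)$. Hence it induces all of $SO(P/\ell)$, which contains $\Aut(P/\ell)$. Therefore the links with $\dim P=5$ form one orbit of $\Aut\MM\times\Aut\MM$.

One of them is the limit, as $\lambda\to\infty$, of the graphs of the automorphisms that act as $1$ on $\spn(h,x,x')$, as $\lambda$ on $\spn(y',z)$, and as $\lambda^{-1}$ on $\spn(y,z')$.
\end{proof}

\begin{lemma}\label{forms}
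Let $S$ be as in {\rm(O1)}, of dimension 3 or 7 over a finite field extension $U$ of $F$. Let $B$ be an $F$-subalgebra with $UB=S$. Then there is a field $K$ with $F\subseteq K\subseteq U$ such that $KB=B$ and $B\otimes_KU=S$. In particular $B$ is simple, and $(B,B)=K$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the unital $F$-algebra generated by the operators $\ad_a$, $a\in B$, on $S$. Since $S$ is central simple, $U\mathcal A=\End_US$. So $\mathcal A$ has no non-zero nilpotent ideal, and its centre $K$ is a subfield of $U$. Thus $\mathcal A$ is central simple over $K$, and $\mathcal A\otimes_KU\to\End_US$ is injective. The space $B$ is $\mathcal A$-stable, hence $K$-stable. Since $a\mapsto\ad_a$ embeds $B$ in $\mathcal A$, the map $B\otimes_KU\to S$ is injective as well. The last claim follows from \eqref{cross}.
\end{proof}

\sect{\S 4. The central case}

In this section $E=F$. Define maps $\beta\mapsto w$ and $\beta\mapsto R_\beta$, linear in $\beta\in\Lambda^2M$, by the following formulas for $\beta=u\wedge v$:
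\begin{equation}\label{Rb}
w=uv,\qquad R_\beta a=(uv)a+2(u,a)v-2(v,a)u .
\end{equation}
The operator $R_\beta$ is skew. From \eqref{cross} we get, in $\mathbb O$,
\begin{equation}\label{oct}
u\cdot(v\cdot a)=(u,v)a+(w,a)-R_{u\wedge v}a\qquad(a\in M).
\end{equation}
In an alternative algebra, $a\mapsto[[u,v],a]-3((u\cdot v)\cdot a-u\cdot(v\cdot a))$ is a derivation \cite[Chapter III]{Sch}. By \eqref{oct} this map equals $\ad_w-3R_{u\wedge v}$ on $M$. Hence for every $\beta$
\begin{equation}\label{der}
R_\beta=\delta+\ad_m,\qquad m=w/3,\quad \delta\text{ a derivation of }M .
\end{equation}

For an operator $A$ and a trilinear form $\psi$ put
$$
(A*\psi)(a,b,d)=\psi(Aa,b,d)+\psi(a,Ab,d)+\psi(a,b,Ad).
$$
Then $1*\psi=3\psi$, $\ \delta*\varphi=0$, and
$$
A*(B*\psi)-B*(A*\psi)=[B,A]*\psi,\qquad A*(A*\varphi)=A^2*\varphi+2\Theta_A .
$$

\begin{lemma}\label{star}
{\rm(a)} If $A*\varphi=0$, then $A$ is skew.

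{\rm(b)} $\ad_m*(\ad_m*\varphi)=(3(m,m)-9\Pi_m)*\varphi$. In particular, $\ad_m*\varphi=0$ only for $m=0$.
\end{lemma}

\begin{proof}
(a) The hypothesis says that $\ad_{Aa}+\ad_aA+A^t\ad_a=0$, where $A^t$ is the adjoint. Multiply by $\ad_a$ and take traces. Since $\ad_a^2=(a,a)-\Pi_a$ and $\tr(\ad_a\ad_b)=6(a,b)$, we obtain $2(Aa,a)=-(a,a)\tr A$. So the symmetric part of $A$ is a scalar $\lambda$ with $2\lambda=-7\lambda$, and $\lambda=0$.

(b) Applying \eqref{cross} to $(ma)(mb)$ and then to $(ma)b$ gives
$$
(ma)(mb)=(m,m)ab-2\varphi(m,a,b)m+(m,b)ma-(m,a)mb .
$$
Pair with $d$ and sum cyclically to get $\Theta_{\ad_m}=((m,m)-4\Pi_m)*\varphi$. Together with $\ad_m^2=(m,m)-\Pi_m$ this gives the formula. If $\ad_m*\varphi=0$, then $(m,m)=3\Pi_m$ by (a). As $\Pi_m$ has rank at most 1, this forces $m=0$.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a central simple non-Lie Malcev algebra over a field of characteristic not 2 or 3. The map $\beta\mapsto\Delta_{R_\beta}$ is an $\Aut M$-equivariant bijection from the set of decomposable bivectors $\beta=u\wedge v$, including zero, onto the set of all Malcev bialgebra structures on $M$. The constant in \eqref{YB} is
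$$
c=(uv,uv)=(u,v)^2-(u,u)(v,v),
$$
and the double is $M\otimes F[j]/(j^2-c)$.
\end{theorem}

\begin{proof}
If $R_\beta=0$, then $w=0$ by \eqref{der} and Lemma \ref{star}(b), and then $\beta=0$ by \eqref{Rb}. By dimension, every skew operator is $R=R_\beta$ for a unique $\beta\in\Lambda^2M$. In view of Lemma \ref{double}, it remains to decide when \eqref{YB} holds.

By \eqref{der}, $R*\varphi=\ad_m*\varphi$. Also $\delta*(\ad_m*\varphi)=[\ad_m,\delta]*\varphi=-\ad_{Rm}*\varphi$. So Lemma \ref{star}(b) gives
$$
2(\Theta_R+c\varphi)=\big(\kappa-\Pi_w-R^2-\ad_{Rm}\big)*\varphi,\qquad \kappa=\tfrac13\big((w,w)+2c\big).
$$
The operator $\kappa-\Pi_w-R^2$ is symmetric and $\ad_{Rm}$ is skew. By Lemma \ref{star}, equation \eqref{YB} is equivalent to $R^2=\kappa-\Pi_w$ and $Rw=0$. These equalities force $\kappa=(w,w)$: apply $R^2$ to $w$ if $w\neq0$, and use that a skew operator in odd dimension is singular if $w=0$. Thus \eqref{YB} is equivalent to $c=(w,w)$ together with
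\begin{equation}\label{sq}
Rw=0,\qquad R^2=(w,w)-\Pi_w .
\end{equation}

Left multiplications make $\mathbb O$ a module over the Clifford algebra of $M$. The even part of that algebra is central simple, since $\dim M$ is odd, so it acts faithfully. Identify the Clifford algebra with $\Lambda M$ as a vector space, and let $C$ be the operator by which $\beta$ acts on $\mathbb O$. The Clifford square of $\beta$ is a scalar plus $\beta\wedge\beta$. Hence $C^2$ is a scalar if and only if $\beta\wedge\beta=0$, that is, if and only if $\beta$ is decomposable.

On the other hand, \eqref{oct} gives $C(1)=w$ and $C(a)=(w,a)-Ra$ for $a\in M$. Therefore
$$
C^2(1)=(w,w)-Rw,\qquad C^2(a)=(Rw,a)+\Pi_wa+R^2a .
$$
So $C^2$ is a scalar exactly when \eqref{sq} holds.
\end{proof}

\begin{theorem}\label{classes}
Let $M$ be as in Theorem \ref{main}.

{\rm(a)} The isomorphism classes of structures with a semisimple double correspond bijectively to the pairs $(c,\mathcal H)$. Here $c\in F^\times$, and $\mathcal H$ is the isomorphism class of a quaternion subalgebra of $\mathbb O$ containing a trace zero element with square $c$. For $\beta=u\wedge v$, the algebra $\mathcal H$ is generated by $u$ and $v$.

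{\rm(b)} If $M$ is not split, the only other structure is zero. If $M$ is split, the other classes are represented without repetition by
$$
0,\qquad x\wedge y',\qquad h\wedge x,\qquad (x+\alpha x')\wedge y,
$$
where $\alpha$ runs over $0$ and representatives of $F^\times/F^{\times2}$.
\end{theorem}

\begin{proof}
We must classify the orbits of decomposable bivectors. The condition $c\ne0$ means that the plane $V=\spn(u,v)$ is non-degenerate.

(a) The trace zero part of $\mathcal H$ is the orthogonal sum $V\oplus Fw$, and $(w,w)=c$. By Witt cancellation, $(c,\mathcal H)$ determines $V$ up to isometry, hence up to conjugacy by (O2). The plane $V$ and $c$ determine $\beta$ up to sign. A reflection of $V$ extends to an automorphism by (O2), and it changes the sign. Conversely, let $w\in\mathcal H$ have trace zero and square $c$. Take an orthogonal basis $u,v$ of $w^\perp$ in the trace zero part of $\mathcal H$, and rescale $u$ so that $uv=w$.

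(b) If $V$ is degenerate, take $v$ in its radical and apply Lemma \ref{pairs}. Replacing $u,v$ by $\lambda u,\lambda^{-1}v$ multiplies $\alpha$ by $\lambda^2$. The three non-zero types are distinguished by $w=0$, $\ 0\ne w\in V$, and $w\notin V$. The form on $V$ determines $\alpha$ up to non-zero squares.
\end{proof}

\begin{corollary}
Over an algebraically closed field there is one class for each $c\ne0$, and there are four non-zero classes with $c=0$. Over $\mathbb F_q$ there are $q+5$ classes in all. On the compact real algebra there is one non-zero class for each $c<0$, and no other. On the split real algebra there is one class for each $c>0$, there are two for each $c<0$, and there are five non-zero classes with $c=0$.
\end{corollary}

The tensors $r$ in \cite[Theorem 5]{G1} solve the Yang--Baxter equation, and their symmetric part is the tensor dual to $(\ ,\ )$. So they all have $c=1$ and define isomorphic bialgebras.

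\sect{\S 5. Arbitrary centroid: the case of non-zero radical}

Now $E/F$ is any finite extension, possibly inseparable. For $c=0$ we use the known correspondence \cite{BD,G1,RZ} between skew solutions $R$ of \eqref{YB} and \emph{symplectic subalgebras}. These are $F$-subalgebras $B$ with a non-degenerate alternating $F$-bilinear form $\omega$ such that
\begin{equation}\label{coc}
\omega(ab,d)+\omega(bd,a)+\omega(da,b)=0 .
\end{equation}
The correspondence is given by $B=RM$ and $\omega(Ra,Rb)=\langle Ra,b\rangle$.

\begin{theorem}\label{tri}
Let $B$ be a symplectic subalgebra of a simple non-Lie Malcev algebra $M$. Then $(\ ,\ )$ has rank at most 1 on $EB$, and $B$ is solvable. If $M$ is not split, the structures with $c=0$ are exactly the $\Delta_R$ with $R$ skew and $RM\subseteq Eu$ for some $u\in M$.
\end{theorem}

\begin{proof}
Put $P=EB$. The radical $W=P\cap P^\perp$ of the form is an ideal of $P$. Suppose that $\dim P/W>1$. By (O1) and Lemma \ref{forms}, the image $\bar B$ of $B$ in $P/W$ is simple, of dimension 3 or 7 over a subfield $K\subseteq E$.

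Let $a\in B$ be anisotropic. The operator $\ad_a$ is zero on $Ea$ and invertible on $a^\perp$. So the Fitting decomposition gives $B=(B\cap Ea)\oplus(B\cap a^\perp)$. For $\lambda\in K$ choose $b\in B$ congruent to $\lambda a$ modulo $W$. Its component in $Ea$ is $\lambda a$, so $\lambda a\in B$. Anisotropic elements span $B$ over $F$, because $|F|\ge5$. Hence $KB=B$.

Two orthogonal anisotropic elements of $B$ act on $B\cap W$ as anticommuting invertible $K$-linear operators, by \eqref{cross}. Taking determinants shows that $\dim_K(B\cap W)$ is even. Thus $\dim_KB$ is odd. Also $B\cap W\subseteq B^2$, so $B=B^2$.

For $\lambda\in K$ consider the symmetric form $\omega_\lambda(a,b)=\omega(\lambda a,b)-\omega(a,\lambda b)$. Equation \eqref{coc} for $a,b,\lambda d$ gives
$$
\omega_\lambda(ab,d)=\omega(\lambda ab,d)+\omega(\lambda bd,a)+\omega(\lambda da,b).
$$
The right side is cyclically symmetric, so $\omega_\lambda$ is associative. Since $B=B^2$, the associative forms are a $K$-space under $(\mu\psi)(a,b)=\psi(\mu a,b)=\psi(a,\mu b)$. From the definition, $\omega_{\lambda\mu}=\mu\omega_\lambda+\lambda\omega_\mu$. Thus $\lambda\mapsto\omega_\lambda$ is an $F$-derivation, and it vanishes on the separable closure $K_0$ of $F$ in $K$.

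It follows that $\omega$ is the composition of an alternating $K_0$-bilinear form with a linear map $K_0\to F$. But $[K:K_0]$ is 1 or a power of the characteristic, so $\dim_{K_0}B$ is odd. Hence $\omega$ is degenerate, a contradiction.

So $\dim P/W\le1$ and $P^2\subseteq W$. By Lemma \ref{iso}(a), $W$ is nilpotent, and therefore $B$ is solvable. If $M$ is not split, then $W=0$ and $B\subseteq Eu$. Conversely, $RM\subseteq Eu$ implies $\Theta_R=0$.
\end{proof}

\sect{\S 6. Arbitrary centroid: the semisimple case}

We describe two kinds of operators.

\emph{Type I.} Let $\beta=u\wedge v\in\Lambda^2_EM$ and $w=uv$, with $c=(w,w)\ne0$. Let $T$ be any skew $F$-linear operator vanishing on $w^\perp$. Put $R=R_\beta+T$. The image of $T$ lies in $Ew$, so we may view $T$ as an operator on $E$ by means of $\lambda\mapsto\lambda w$.

\emph{Type II.} Let $M$ be split, and choose a standard basis and the following data:
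\begin{itemize}
\item an $F$-automorphism of $E$ of order 2, with fixed field $K$ and $(-1)$-eigenspace $E^-$;
\item an element $s\in E^\times$ with $t(s^{-1}K)=0$;
\item an $F$-subspace $X$ with $E=X\oplus E^-$ and $t(s^{-1}XX)=0$;
\item elements $\alpha\in K^\times$ and $\gamma\in K$.
\end{itemize}
Let $\theta:N'\to N$ be the semilinear map with $x'\mapsto\alpha x$, $\ z'\mapsto\gamma z$, $\ y\mapsto-\alpha\gamma y'$. Then $M=M_+\oplus M_-$, where
$$
M_+=Xh\oplus N,\qquad M_-=E^-h\oplus\{n+\theta n:n\in N'\}.
$$
Put $Ra=(\pi_+-\pi_-)(sa)$, where $\pi_\pm$ are the projections onto $M_\pm$, and put $c=s^2$.

\begin{theorem}\label{gen}
Let $M$ be any simple non-Lie Malcev algebra over a field of characteristic not 2 or 3. The Malcev bialgebra structures on $M$ with a semisimple double are exactly the $\Delta_R$ with $R$ of type I or II. The two types are disjoint. A complete set of invariants under $E$-linear automorphisms is:

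{\rm I.} the pair $(c,\mathcal H)$ of Theorem \ref{classes} over $E$, and the operator $T$ on $E$;

{\rm II.} $K$, $s$, $X$, and the isometry class of the Hermitian form $\operatorname{diag}(\alpha,\gamma)$.
\end{theorem}

\begin{proof}
\emph{The operators are solutions.} In type I, $R_\beta$ satisfies \eqref{YB} by Theorem \ref{main} over $E$. It commutes with $\ad_w$, by \eqref{der} and \eqref{sq}. Hence $\varphi(Ta,R_\beta b,d)+\varphi(Ta,b,R_\beta d)=0$. Also $\varphi(Ta,Tb,d)=0$. So $\Theta_R=\Theta_{R_\beta}$.

In type II, $M_+$ is a subalgebra because it lies between $N$ and $N^\perp$. If $\gamma\ne0$, then $\theta$, $\theta^{-1}$ and $h\mapsto-h$ define a semilinear involutive automorphism of $M$ whose fixed algebra is $M_-$. If $\gamma=0$, let $P=\spn(h,x,x',y,z')$. Then $M_-$ is the preimage in $P$ of the fixed algebra of the semilinear involution $h\mapsto-h$, $\ x'\mapsto\alpha x$ of $P/P^\perp$. In both cases $M_-$ is a subalgebra with $(M_-,M_-)\subseteq K$. So $M_\pm$ are Lagrangian for $\langle s^{-1}a,b\rangle$. By \eqref{split}, $L_R=M_+\times M_-$ is a Lagrangian subalgebra.

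\emph{Every solution is of one of these types.} Let $c\ne0$, $\ D=M\otimes_EU$ and $L=L_R$. Here $U$ is a field or $E\times E$. Let $\tau$ be the involution $j\mapsto-j$ of $U$ and of $D$; its fixed algebra in $D$ is $M$. The subalgebra $P=UL$ satisfies $P^\perp\subseteq L\subseteq P$. Lemma \ref{iso}(c) applies in each simple component of $D$. So $S=P/P^\perp$ has one or two components, each of dimension 1, 3 or 7 over the corresponding field. The subalgebra $\bar L=L/P^\perp$ is Lagrangian in $S$ and spans $S$ over $U$.

\emph{Case 1: all components have dimension 1.} The $U$-module $P^\perp\cap\tau P^\perp$ is $\tau$-stable. So it is spanned by its intersection with $M$, which lies in $L\cap M=0$. By Lemma \ref{iso}(b), $P^\perp=N(p)$ for some $p\in D$ with $(p,\tau p)$ invertible. The bivector
$$
\beta=-j\,(p,\tau p)^{-1}\,p\wedge\tau p
$$
is fixed by $\tau$. Thus it is a decomposable element of $\Lambda_E^2M$, and its vector $w$ has $(w,w)=c$.

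By the multiplication table, $R_{y'\wedge y}$ acts on $N$ as $-2=-(y',y)$. Hence $R_\beta$ acts on $P^\perp$ as $j$. For $a+jb\in P^\perp$ this gives $a=R_\beta b$, while $a=Rb$ because $P^\perp\subseteq L$. These elements $b$ are orthogonal to $w$ and form an $E$-space of dimension 6. So $R=R_\beta$ on $w^\perp$, and $R$ is of type I.

\emph{Case 2: there are two components, and exactly one has dimension 1.} Use \eqref{split}, choosing the sign of $s$ so that this component is the first. The first projection of $\bar L$ is abelian, and the second is simple by Lemma \ref{forms}. They have no common non-zero quotient, so $\bar L$ is their product. Thus $L=M_+\times M_-$, where $M_\pm$ are Lagrangian for $\langle s^{-1}a,b\rangle$. Since $L\cap M=0$, we have $M=M_+\oplus M_-$, and \eqref{split} gives $Ra=(\pi_+-\pi_-)(sa)$.

The space $W=(EM_+)^\perp\subseteq M_+$ is a Heisenberg subalgebra. Put $P_-=EM_-$ and $S_-=P_-/P_-^\perp$. By Lemma \ref{forms} and a dimension count, $M_-/P_-^\perp$ is a form of $S_-$ over a subfield $K$ with $[E:K]=2$. So it is the fixed algebra of a semilinear involution $\sigma$ of $S_-$. Isotropy gives $t(s^{-1}K)=0$.

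Let $W_0$ be the image of $W\cap P_-$ in $S_-$. Then $W_0\cap\sigma W_0=0$, since a non-zero fixed vector in it would lift to $W\cap M_-=0$. By Lemma \ref{iso}(d), the preimage $W'$ of $\sigma W_0$ is a Heisenberg subalgebra. As $W\cap P_-^\perp=0$, we have $W\cap W'=0$. Choose a standard basis with $W=N$ and $W'=N'$.

If $P_-=M$, then $\sigma$ interchanges $N$ and $N'$, so $\sigma h=-h$. The form $(a,\sigma b)$ on $\spn(x',z')$ is Hermitian and non-degenerate. After diagonalizing it by $GL_2$, we have $\sigma x'=\alpha x$ and $\sigma z'=\gamma z$ with $\alpha,\gamma\in K^\times$. Then $z'x'=-2y$ gives $\sigma y=-\alpha\gamma y'$.

If $\dim P_-=5$, the null plane $P_-^\perp\subset N'$ contains the centre $Ey$ of $N'$. Using $GL_2$, we may take $P_-^\perp=\spn(y,z')$. In $S_-$ we then have $\sigma x'=\alpha x$ with $\alpha\in K^\times$, and $\sigma h=-h$. This is the case $\gamma=0$.

In both situations $M_+=Xh\oplus N$, and the conditions on $X$ say that $M_+$ is isotropic and complementary to $M_-$. So $R$ is of type II.

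\emph{Case 3: no component has dimension 1.} We show that this is impossible. First, $\bar L$ is the fixed algebra of an involution $\sigma$ of $S$ that is semilinear over an $F$-involution $\sigma$ of $U$ negating some unit. If $U$ is a field, this follows from Lemma \ref{forms} and a dimension count. If $U=E\times E$, both projections of $\bar L$ are simple, so $\bar L$ is their product or the graph of an isomorphism $f$ between them. For a product, each factor is Lagrangian and the same argument applies to it. For a graph, the dimension of $\bar L$ forces both projections to be onto. Then $f$ is semilinear, and we put $\sigma(a,b)=(f^{-1}b,fa)$.

The involutions $\sigma,\tau$ generate a finite group of automorphisms of $U$. Its fixed ring $F'$ is a subfield of $E$, the algebra $U$ is \'etale over $F'$, and $L$ and $M$ are $F'$-subspaces. Let $\Omega$ be an algebraic closure of $F'$. Then $D\otimes_{F'}\Omega$ is a direct sum of copies $D_k$ of $\MM(\Omega)$, indexed by the $F'$-homomorphisms $k:U\to\Omega$.

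Both involutions permute the indices without fixed points, since each negates a unit. The space $M\otimes_{F'}\Omega$ is a sum of graphs of isomorphisms $D_k\to D_{k\tau}$. The space $L\otimes_{F'}\Omega$ is a sum of links in the products $D_k\times D_{k\sigma}$. The two matchings split the indices into alternating cycles. Lemma \ref{cycle}, applied to one cycle, gives $(L\cap M)\otimes_{F'}\Omega\ne0$, a contradiction.

\emph{The invariants.} The algebra $P$ is determined by $\Delta$. For an operator of type I, the space $\{R_\beta b+jb:b\in w^\perp\}\subseteq L$ is a $U$-module by \eqref{sq}. It therefore lies in $P^\perp$, and equals it by dimension. So Case 1 occurs and recovers $\beta$ and $T$. The claim now follows from Theorem \ref{classes}(a).

For an operator of type II, Case 2 occurs and recovers $s$, $K$, $M_\pm$, $N$ and $N'$. By Lemma \ref{iso}(b), the remaining freedom is $GL_2$. This group fixes $h$ and makes an arbitrary change of basis in the Hermitian form $(a,\theta b)$ on $\spn(x',z')$. That form determines $\theta$.
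\end{proof}

Together, Theorems \ref{tri} and \ref{gen} give all structures on every non-split simple non-Lie Malcev algebra.

\sect{\S 7. Direct sums}

Let $F$ be algebraically closed, and let $M=M_1\oplus\dots\oplus M_n$ with $M_i\cong\MM$. Let $\langle\ ,\ \rangle$ be the orthogonal sum of the forms on the $M_i$, and define $\Delta_R$ as in \S 2. Given standard bases of the $M_i$, write $M=\mathfrak n\oplus\mathfrak h\oplus\mathfrak n'$, where
$$
\mathfrak n=\bigoplus N_i,\qquad \mathfrak h=\bigoplus Fh_i,\qquad \mathfrak n'=\bigoplus N_i' .
$$
Take scalars $s_1,\dots,s_n\in F^\times$, arbitrary $2\times2$ matrices $A_1,\dots,A_{n-1}$, and a skew operator $R_0$ on $\mathfrak h$, subject to
\begin{equation}\label{BD}
s_i=s_{i+1},\qquad R_0(h_i-h_{i+1})=s_i(h_i+h_{i+1})\qquad\text{whenever }A_i\ne0 .
\end{equation}
Let $s$ act on $M_i$ as $s_i$. Let $\theta\in\End\mathfrak n$ map $N_i$ to $N_{i+1}$ by $\hat A_i$, with $\theta N_n=0$, and let $\theta^t\in\End\mathfrak n'$ be its adjoint. Define a skew operator $R$ by
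\begin{equation}\label{BDR}
R|_{\mathfrak n}=s\,\frac{1+\theta}{1-\theta},\qquad R|_{\mathfrak h}=R_0,\qquad R|_{\mathfrak n'}=-s\,\frac{1+\theta^t}{1-\theta^t}.
\end{equation}
The matrices $A_i$ play the part of a Belavin--Drinfeld triple.

\begin{theorem}\label{sum}
For each operator \eqref{BDR}, $(M,\Delta_R)$ is a Malcev bialgebra with a semisimple double. Conversely, every such structure on $M$ has this form for a suitable order of the ideals and suitable standard bases.
\end{theorem}

\begin{proof}
Equip $M\times M$ with the form \eqref{split}. An operator is of the form \eqref{BDR} exactly when
\begin{equation}\label{LL}
L_R=\{(a,\theta a):a\in\mathfrak n\}\oplus L_0\oplus\{(\theta^tb,b):b\in\mathfrak n'\},
\end{equation}
where $L_0\subset\mathfrak h\times\mathfrak h$ is a Lagrangian complement to the diagonal. The second condition in \eqref{BD} then says that $(h_i,h_{i+1})\in L_0$. For a matrix $A$ put
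$$
\Gamma(A)=\{(a,\hat Aa):a\in N\}\oplus F(h,h)\oplus\{(\hat A^tb,b):b\in N'\}.
$$
For invertible $A$ this is the graph of an automorphism. So it is a subalgebra for all $A$, by continuity.

The space \eqref{LL} contains $\Gamma(A_i)\subset M_i\times M_{i+1}$ whenever $A_i\ne0$. These subalgebras are Lagrangian in disjoint pairs of simple ideals of $M\times M$, so they split off from $L_R$. The rest of $L_R$ lies between a sum of Heisenberg subalgebras of the remaining ideals and its orthogonal complement in those ideals. So it is a subalgebra too. This proves the first statement.

Conversely, let the double be a direct sum of simple ideals $D_k$. They are mutually orthogonal. A non-zero projection $M_i\to D_k$ is an isomorphism, by Kuzmin's theorem, and then all other $M_l$ project to zero in $D_k$. Being isotropic, $M_i$ projects onto at least two ideals, and by dimension onto exactly two. Thus $D=M\times M$ with $M$ diagonal, and $Q$ is given by \eqref{split} for some $s$. We may interchange the two copies of any $M_i$, which changes the sign of $s_i$.

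Let $P_k$ be the projection of $L=M^*$ to $D_k$. Then $P_k^\perp=L\cap D_k\subseteq P_k$. The quotient $L/\bigoplus P_k^\perp$ is a subdirect product of the algebras $P_k/P_k^\perp$, each of which is simple or one-dimensional. Hence it is the product of a subspace of the abelian part and of diagonals in groups of isomorphic simple factors. Since it is Lagrangian, each diagonal involves exactly two factors. So $L$ is a sum of links in disjoint pairs of ideals and of a subalgebra of the remaining ideals. In each remaining ideal, $P_k^\perp$ is a Heisenberg subalgebra.

Regard the $M_i$ as vertices and the links as edges. Each vertex has degree at most 2. There are no cycles or loops, by Lemma \ref{cycle} and $L\cap M=0$. So the graph is a union of paths. Order the ideals and their copies so that each path is $M_p,M_{p+1},\dots,M_q$, with a link $\Gamma_i$ from the first copy of $M_i$ to the second copy of $M_{i+1}$. Isotropy of $\Gamma_i$ gives $s_i=s_{i+1}$.

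The ends of a path give Heisenberg subalgebras $N_p'\subset M_p$ and $N_q\subset M_q$ such that $0\times N_p'$ and $N_q\times0$ lie in $L$. Define inductively
\begin{align*}
N_{i+1}'&=\{b:(a,b)\in\Gamma_i\text{ for some }a\in N_i'\},\\
N_i&=\{a:(a,b)\in\Gamma_i\text{ for some }b\in N_{i+1}\}.
\end{align*}
These are Heisenberg subalgebras by Lemma \ref{iso}(d). Any $a_i\in N_i\cap N_i'$ extends to a sequence $a_p\in N_p',\dots,a_q\in N_q$ with $(a_l,a_{l+1})\in\Gamma_l$ for all $l$. For $a=\sum a_l$ we get $(a,a)\in L$, so $a_i=0$. By Lemma \ref{iso}(b) we can choose standard bases adapted to all the pairs $N_i,N_i'$.

For $a\in N_i$ there is $\theta_ia\in N_{i+1}$ with $(a,\theta_ia)\in\Gamma_i$. It is unique, because $(0,b)\in\Gamma_i$ implies $b\in N_{i+1}'$. Likewise $\Gamma_i$ contains the graph of a map $N'_{i+1}\to N_i'$, and isotropy shows that this map is $\theta_i^t$. Being Lagrangian, $\Gamma_i$ is the sum of these two graphs and a line $F(h_i,\varepsilon h_{i+1})$ with $\varepsilon=\pm1$.

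Identify $M_i$ with $M_{i+1}$ by the standard bases. Choose a scalar matrix $g\in GL_2$ such that $\theta_i-\hat g$ is invertible on $N$. If $\varepsilon=-1$, then $\Gamma_i$ meets the graph of the automorphism $g$ trivially, contrary to Lemma \ref{cycle} with $k=2$. So $\varepsilon=1$.

Since $\Gamma_i$ is a subalgebra, $\theta_i$ is a homomorphism commuting with $\ad_h$. Therefore $\theta_i=\hat A_i$ for some matrix $A_i$. Put $A_i=0$ between different paths. Then the Lagrangian space $L$ contains the first and third summands of \eqref{LL}, and it contains $(h_i,h_{i+1})$ for every link. Hence it has the form \eqref{LL}, and \eqref{BD} holds.
\end{proof}

\renewcommand{\refname}{\begin{center}References\end{center}}
\end{document}
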